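\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Disc}{\mathrm{Disc}\,}
\newcommand{\Imm}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\Large\bf The Low Energy Expansion for Pion-Pion Scattering and the Optimal Truncation of Dispersion Relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the pion-pion absorptive parts below an energy $\Lambda$ determine the low-energy polynomial at every order $p^{2n}$, $n\geq2$, up to an error $O(\Lambda^{-2n})$. The polynomial is manifestly crossing symmetric. The error bound is independent of the pion mass and requires no model of high-energy scattering. Under our assumptions the power of $\Lambda$ is optimal. By contrast, the usual sum rules, corrected by any fixed number of crossing constraints, can have an error of order $1/(\Lambda^2\ln\Lambda)$ at both $O(p^4)$ and $O(p^6)$. A corresponding uniqueness estimate holds at all physical angles for energies up to any fixed fraction of $\Lambda$. We close with the contributions of resonances of arbitrary spin, which differ from the accepted ones already for the $f_2(1270)$.
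\end{abstract}

\noindent PACS Number(s): 11.55.Fv, 11.55.Hx, 13.75.Lb, 12.39.Fe

\section{Introduction}

In chiral perturbation theory \cite{gl} the pion-pion amplitude consists of unitarity integrals and a crossing symmetric polynomial \cite{ssf}. Two coefficients of this polynomial are the subtraction constants of the fixed-$t$ dispersion relations \cite{roy}. All the others obey sum rules over the absorptive parts. Since these are known only up to some energy $\Lambda$, one has to ask how well the known part determines the polynomial.

Truncation is delicate for the waves with $l\geq2$, whose absorptive parts are tied to each other by crossing constraints. Ananthanarayan \cite{anant} observed that the $f_2(1270)$ and $\rho_3(1690)$, called $f$ and $g$ below, violate the first of these constraints. He used the dispersion relations of Mahoux, Roy and Wanders \cite{mrw} to obtain a crossing symmetric polynomial for these two states to $O(p^6)$. His $O(p^4)$ values for the $f$ agree with Refs.~\cite{toublan,ez}.

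Crossing symmetric dispersion relations \cite{ak,mrw} have since been developed much further. They give sum rules for the coefficients at all orders \cite{sz}, including iso-spin \cite{zahed}. There are versions without spurious singularities \cite{song,bss}, and versions on general families of curves \cite{eggz}. These relations are exact when all energies are included, but manifest crossing symmetry does not make the omitted part small. In the usual $O(p^4)$ sum rules the omitted part is at least of order $\int_{\Lambda^2}^\infty ds\,\sigma_{\rm tot}/s^2$. It falls only like $\Lambda^{-2}$ for a constant cross section, and its size is set by the range of the forces. In practice it is estimated with a Regge model, which is tested against crossing constraints \cite{acgl,ccl}.

We show that the leading part of this tail is fixed by the absorptive parts below $\Lambda$, through the amount by which they violate the crossing constraints. {\it Our central result is a manifestly crossing symmetric polynomial, built from the absorptive parts below $\Lambda$, whose coefficients at $O(p^{2n})$, $n\geq2$, differ from the true ones by at most
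\[
C\left(\frac{7}{\Lambda^2-4m_\pi^2/3}\right)^{n},
\]
where $C$ is an absolute constant.} All spins and iso-spins are included, and no weak coupling approximation is made. We prove that no other rule achieves a better power of $\Lambda$, and that adding a fixed number of crossing constraints to the usual sum rules does not achieve this one.

Several ingredients are known. Averaging sum rules over momentum transfer is a technique of Ref.~\cite{swamp}. It was applied to crossing symmetric sum rules, with polynomial weights, in Ref.~\cite{cpm}, the work closest in method to ours. That unitarity bounds such averages at high energy was used in Refs.~\cite{clps,hz}. Bounds with the scaling of dimensional analysis are known for weakly coupled theories whose absorptive part below the cutoff is neglected \cite{twz,cvd}. The imprint of light states on the high-energy tail was computed in a string model in Ref.~\cite{ct}. To our knowledge the following are new: the uniform error bound for arbitrary absorptive parts below $\Lambda$, derived from the axiomatic analyticity domain; its extension to the physical region; and the two lower bounds.

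Section 2 gives the assumptions and the exact sum rules. In Section 3 we truncate the sum rules and prove the lower bounds. Section 4 contains the new representation and its error. Section 5 applies it to resonances, and Section 6 contains our conclusions.

\section{Pion-Pion Scattering and the Low Energy Expansion}

We set $m_\pi=1$, so that $s+t+u=4$. The iso-spin amplitudes are built from one function $A(s,t,u)=A(s,u,t)$:
\begin{equation}\label{iso}
\begin{split}
T^0&=3A(s,t,u)+A(t,u,s)+A(u,s,t),\\
T^1&=A(t,u,s)-A(u,s,t),\qquad T^2=A(t,u,s)+A(u,s,t).
\end{split}
\end{equation}
Their absorptive parts are
\begin{equation}\label{pw}
A^I(s,t)=32\pi\sum_l(2l+1)\,\Imm f^I_l(s)\,P_l(z),\qquad z=\frac{t-u}{s-4}.
\end{equation}
Fix $\Lambda^2\geq12$. We call an amplitude {\it admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] $\Imm f^I_l\geq0$, and $\int_4^\infty ds\,A^I(s,t)/s^3<\infty$ for $0\leq t<4$.
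\item[(A2)] For $|t|<4$ the $T^I$ are analytic in $s$ and $t$ apart from the cuts $s\geq4$ and $u\geq4$, and they obey fixed-$t$ dispersion relations with two subtractions.
\item[(A3)] $\sqrt{1-4/s}\;\Imm f^I_l(s)\leq1$ for $s\geq\Lambda^2$.
\end{itemize}
These hold in axiomatic field theory \cite{martin}. Narrow resonances are allowed below $\Lambda$.

Let $s_1=s-\frac43$, $s_2=t-\frac43$, $s_3=u-\frac43$, and
\[
x=-(s_1s_2+s_2s_3+s_3s_1),\qquad y=-s_1s_2s_3 .
\]
The three totally symmetric amplitudes of Ref.~\cite{mrw} are the cyclic sums
\begin{equation}\label{Gdef}
G_0=\sum A(s,t,u),\quad
G_1=\sum\frac{3s_1A(s,t,u)}{(s-t)(s-u)},\quad
G_2=-\sum\frac{3A(s,t,u)}{(s-t)(s-u)} .
\end{equation}
The apparent poles cancel, and Lagrange interpolation gives
\begin{equation}\label{AG}
A(s,t,u)=\tfrac13\left[G_0+s_1G_1-\left(s_1^2-\tfrac23x\right)G_2\right].
\end{equation}
We define the low-energy expansion at the symmetric point by
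\begin{equation}\label{exp}
G_i=\sum_{m\geq0}\sum_{q=0}^m W_{i,m,q}\,x^{m-q}y^q,\qquad n=i+2m+q .
\end{equation}
In $A$, the coefficient $W_{i,m,q}$ multiplies a term of degree $n$, that is, of $O(p^{2n})$. Any choice of the $W_{i,m,q}$ respects crossing symmetry. The six terms with $n\leq3$ make up a polynomial of the familiar form
\begin{equation}\label{beta}
\beta_1+\beta_2s+\beta_3s^2+\beta_4(t-u)^2+\beta_5s^3+\beta_6s(t-u)^2 .
\end{equation}
The coefficients $W_{0,0,0}$ and $W_{1,0,0}$ are the subtraction constants. The others have $i+2m\geq2$, which we assume from now on.

On the cut $s_1=\sigma\geq\frac83$, put $\delta=t-u$ and $D=(s-t)(s-u)$. Eqs.~(\ref{iso}) and (\ref{Gdef}) give
\begin{equation}\label{disc}
\begin{split}
\Disc G_0&=\tfrac13(A^0+2A^2),\\
\Disc G_1&=\frac{\sigma}{2D}(2A^0-5A^2)+\left(\frac1\delta-\frac{\delta}{2D}\right)A^1,\\
\Disc G_2&=-\frac{1}{2D}(2A^0-5A^2)+\frac{9\sigma}{2\delta D}A^1 .
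\end{split}
\end{equation}

We use the dispersion relations of Refs.~\cite{ak,mrw} on the lines $y=ax$, and need them only for small real $a$. On such a line $\sum_j1/s_j=1/a$, so one of the $s_j$ has modulus at most $3|a|$. For $|a|<\frac89$ the whole complex line is therefore covered by (A2) and its crossed versions. The only cut in $x$ is parametrized by $\sigma\geq\frac83$, with
\begin{equation}\label{kin}
x=x_a(\sigma)=\frac{\sigma^3}{\sigma-a},\qquad
\delta=\sigma\sqrt{\frac{\sigma+3a}{\sigma-a}},\qquad
D=\frac{\sigma^2(2\sigma-3a)}{\sigma-a}.
\end{equation}
Away from the cut, (A2) and (\ref{Gdef}) give $G_i=o(|x|^{1-i/2})$. Thus $G_0$ and $G_1$ need one subtraction in $x$, and $G_2$ needs none. Since $dx_a/d\sigma=D/(\sigma-a)$, the coefficient of $x^m$ obeys
\begin{equation}\label{sr}
B_{i,m}(a)\equiv\sum_{q=0}^mW_{i,m,q}\,a^q
=\frac1\pi\int_{8/3}^\infty d\sigma\,\frac{D\;\Disc G_i}{(\sigma-a)\,x_a(\sigma)^{m+1}} .
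\end{equation}
These are sum rules of the type studied in Refs.~\cite{sz,zahed}.

\section{Truncated Sum Rules and Crossing Constraints}

Put $\lambda=\Lambda^2-\frac43$ and split the integral (\ref{sr}) at $\sigma=\lambda$:
\[
B_{i,m}=B^<_{i,m}+B^>_{i,m}.
\]
Both parts are analytic at $a=0$, as shown in Section 4.1. Let $b^<_{i,m,j}$ and $b^>_{i,m,j}$ be their coefficients of $a^j$. Then
\begin{equation}\label{null}
b^<_{i,m,j}+b^>_{i,m,j}=
\begin{cases}W_{i,m,j},&j\leq m,\\ 0,&j>m.\end{cases}
\end{equation}
The equations with $j>m$ are the crossing constraints. The lowest has $(i,m,j)=(2,0,1)$ and is the $O(p^6)$ constraint discussed in Ref.~\cite{anant}.

We now obtain two lower bounds on the truncation error from explicit amplitudes. They rest on Heine's formula: for $\tau>\frac83$ and physical $s$, the function $1/(\tau-s_2)$ has positive partial waves, and $1/(\tau-s_3)$ has the same ones multiplied by $(-1)^l$. In each example (A2) follows by partial fractions. The integral in (A1) converges because the absorptive parts have compact support in $s$.

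\subsection{A bound for every rule}

For a bounded function $r\geq0$ on $[1,2]^2$, take
\begin{equation}\label{ex1}
A=\int_1^2\!\!\int_1^2\frac{r(\tau,\tau')\,d\tau\,d\tau'}{\tau-s_1/\lambda}
\left[\frac1{\tau'-s_2/\lambda}+\frac1{\tau'-s_3/\lambda}\right].
\end{equation}
With $\tau=\sigma/\lambda$, its absorptive parts are
\[
A^I=\pi\int_1^2d\tau'\,\bigl[3\delta_{I0}\,r(\tau,\tau')+r(\tau',\tau)\bigr]
\left[\frac1{\tau'-s_2/\lambda}+\frac{(-1)^I}{\tau'-s_3/\lambda}\right].
\]
They vanish below $\Lambda$. Their partial waves are non-negative and at most a constant times $\sup r$. The amplitude is therefore admissible for small $r$, uniformly in $\lambda$.

For this amplitude $W_{i,m,q}=\lambda^{-n}L(r)$, where $L$ is a linear functional independent of $\lambda$. The moments of a signed $r$ can be chosen to produce any polynomial of degree $n$ symmetric in $s_2$ and $s_3$. Hence $L\neq0$, and so $L(r)\neq0$ for some $r\geq0$. Compare (\ref{ex1}) with the zero amplitude, which has the same absorptive parts below $\Lambda$. We obtain:

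\medskip\noindent{\bf Result 1.} {\it Every rule that estimates $W_{i,m,q}$ from the absorptive parts below $\Lambda$ has an error of at least $c\lambda^{-n}$ for some admissible amplitude. Here $c>0$ depends only on $i,m,q$.}\medskip

Knowledge of the subtraction constants does not help, since we may add a linear polynomial to (\ref{ex1}).

\subsection{A bound for finitely many constraints}

Consider the $\pi^0\pi^0$ amplitude $G_0$. Truncating the sum rules of Refs.~\cite{sz,zahed,song} gives the estimate $W_{0,m,q}\approx b^<_{0,m,q}$. More generally, fix $K\geq m$ and allow
\begin{equation}\label{finite}
W_{0,m,q}\approx b^<_{0,m,q}+\sum_i\sum_{m'<j\leq K}c_{i,m',j}(\Lambda)\,b^<_{i,m',j},
\end{equation}
with arbitrary coefficients that do not depend on the amplitude. By (\ref{null}) the error is
\begin{equation}\label{err}
b^>_{0,m,q}+\sum_i\sum_{m'<j\leq K}c_{i,m',j}(\Lambda)\,b^>_{i,m',j}.
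\end{equation}

Take bounded functions $\mu\geq0$ on $[3,4]$ and $\nu\geq0$ on $[1,2]$, and define
\begin{equation}\label{hH}
h(\zeta)=\int\frac{\mu(\sigma)\,d\sigma}{\sigma-\zeta},\qquad
H(\zeta)=\int\frac{\nu(\tau)\,d\tau}{\tau-\zeta/\lambda}.
\end{equation}
Let $\bar H(\sigma)$ be the angular average of $H(s_2)+H(s_3)$ at $s_1=\sigma$. The amplitude
\begin{equation}\label{ex2}
A=\sum_{j\neq k}h(s_j)H(s_k)-\sum_j\int\frac{\mu(\sigma)\bar H(\sigma)\,d\sigma}{\sigma-s_j}
\end{equation}
is totally symmetric. Thus $T^0=5A$, $T^1=0$, $T^2=2A$, $G_0=3A$ and $G_1=G_2=0$. Its absorptive part is
\[
\pi\mu(\sigma)\bigl[H(s_2)+H(s_3)-\bar H(\sigma)\bigr]+\pi\nu(\sigma/\lambda)\bigl[h(s_2)+h(s_3)\bigr].
\]
Both terms have non-negative partial waves. Those of the first are $O(\lambda^{-2})$. Those of the second are bounded by its angular average, which is $O(\ln\lambda/\lambda)$. So (\ref{ex2}) remains admissible when multiplied by a small constant times $\lambda/\ln\lambda$.

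In the integral for $B^>_{0,m'}$ we have $s_2\to a$ and $h(s_3)\to0$ as $\lambda\to\infty$, uniformly for complex $|a|\leq\frac12$. Hence
\begin{equation}\label{lim}
\lambda^{2m'}b^>_{0,m',j}\longrightarrow
6\int\frac{\mu(\sigma)\,d\sigma}{\sigma^{j+1}}\int\frac{\nu(\tau)\,d\tau}{\tau^{2m'+1}} .
\end{equation}
Choose $K+1$ functions $\mu$ and $K$ functions $\nu$ for which the two matrices of moments, with $0\leq j\leq K$ and $1\leq m'\leq K$, are invertible. This gives $K(K+1)$ amplitudes. The square matrix of their values $\lambda^{2m'}b^>_{0,m',j}$ tends to a tensor product of invertible matrices, so its inverse is bounded for large $\lambda$.

Some linear combination with bounded coefficients therefore has $b^>_{0,m,q}=\lambda^{-2m}$, while all the other $b^>$ in (\ref{err}) vanish. Its error is $\lambda^{-2m}$ whatever the $c_{i,m',j}$ are. The error is linear, so one of the $K(K+1)$ amplitudes has an error of at least a constant times $\lambda^{-2m}$. Rescaling that amplitude gives:

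\medskip\noindent{\bf Result 2.} {\it For large $\Lambda$, every rule of the form (\ref{finite}) has an error of at least $c_K\lambda^{1-2m}/\ln\lambda$ for some admissible amplitude. Here $c_K>0$ depends only on $K$.}\medskip

The $O(p^4)$ and $O(p^6)$ coefficients of $G_0$ both have $m=1$, so both errors can be of order $1/(\Lambda^2\ln\Lambda)$. At $t=0$ the representations of $G_0$ in Ref.~\cite{anant} reduce to the forward dispersion relation. For the same amplitudes, its omitted part at $O(p^4)$ is also of this order.

\section{Crossing Symmetric Polynomials with Optimal Error}

The left side of (\ref{sr}) is a polynomial in $a$, so it can be read off from any interval. We shall read it off at $a\sim-\Lambda^2$, where $B^>$ involves only physical angles and unitarity limits its averages. Throughout, $0<\epsilon\leq\frac12$.

\subsection{Continuation to large momentum transfer}

We first show that $B^>_{i,m}$ is analytic near the segment
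\begin{equation}\label{seg}
-(1-\epsilon)\lambda/3\leq a\leq0 .
\end{equation}
By (A1) and the standard bound for $P_l$ on an ellipse, $|A^I(s,t)|\leq A^I(s,2)$ whenever $|t|+|u|\leq s$. In the integrand of (\ref{sr}),
\[
t=\frac43+\frac{2a\sigma}{(\sigma-a)(1+\delta/\sigma)} .
\]
For $a$ on the segment and $\sigma\geq\lambda$ we have $t\leq\frac43$ and $u<0$. Hence
\[
|t|+|u|-s=|t|+t-4\leq-\tfrac43 .
\]
The function $|t|+|u|-s$ is continuous in $1/\sigma$ and in complex $a$ near the segment, including at $1/\sigma=0$. By compactness it stays negative in a complex neighbourhood of the segment, for all $\sigma\geq\lambda$. In a small enough neighbourhood, $\delta/\sigma$ and $D/\sigma^2$ also stay away from zero.

The integrand is then analytic in $a$ and bounded by a constant times $\sigma^{-1-i-2m}\sum_IA^I(s,2)$. This is integrable by (A1), which proves the assertion.

It follows that $B^<_{i,m}=B_{i,m}-B^>_{i,m}$ continues analytically along the same segment. The continuation is unique, so it depends only on the absorptive parts below $\Lambda$. The partial wave series below $\Lambda$ need not converge at these values of $a$.

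\subsection{The high energy part}

Let $J=[a_-,a_+]$ be an interval of length $\eta\lambda$ contained in $[-(1-\epsilon)\lambda/3,\,-\frac43]$. In this subsection $C$ denotes constants that depend only on $\epsilon$ and $\eta$. Let $\phi\in C^2(J)$ vanish together with $\phi'$ at both ends, and put
\[
\|\phi\|=\max_{k\leq2}\;\lambda^k\sup_J|\phi^{(k)}| .
\]

By (\ref{disc})--(\ref{sr}) we can write $B^>_{i,m}(a)=\sum_I\int_\lambda^\infty d\sigma\,K^I(\sigma,a)A^I$. The kernel $K^I$ is $\sigma^{-i-1}x_a(\sigma)^{-m}$ times a function of $a/\sigma$ that is smooth on $[-(1-\epsilon)/3,0]$ and independent of $m$. Therefore, on $J$,
\begin{equation}\label{K}
\lambda^k|\partial_a^kK^I|\leq C(m+1)^2\sigma^{-i-1}x_{a_-}(\sigma)^{-m},\qquad k\leq2 .
\end{equation}

At fixed $\sigma\geq\lambda$ we change variables from $a$ to $z$. With $\chi=\sigma/(\sigma-\frac83)\in[1,\frac43]$,
\[
z=\chi\sqrt{\frac{\sigma+3a}{\sigma-a}},\qquad a=\sigma\,\frac{z^2-\chi^2}{z^2+3\chi^2}.
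\]
The first three derivatives of $a$ with respect to $z$ are bounded by $C\sigma$. The variable $z$ increases with $a$. At $a=-\frac43$ it is less than one, because
\[
(\sigma-\tfrac83)^2(\sigma+\tfrac43)=\sigma^2(\sigma-4)+\tfrac{256}{27}.
\]
Thus $J$ is mapped to physical angles. With $\omega=\lambda/\sigma\leq1$, its image satisfies
\[
0\leq1-z\leq1-z^2\leq\chi^2-z^2=\frac{4\chi^2|a|}{\sigma-a}\leq3\omega .
\]

Let $F(z)=\phi\,K^I\,da/dz$, extended by zero to $[-1,1]$. This function is $C^1$, with a bounded and piecewise continuous second derivative. The chain rule and (\ref{K}) give
\[
|F^{(k)}|\leq CQ\,\omega^{-k}\quad(k\leq2),\qquad
Q=(m+1)^2\|\phi\|\,\sigma^{-i}x_{a_-}(\sigma)^{-m}.
\]
Let $\mathcal L=-\partial_z(1-z^2)\partial_z$, so that $\mathcal LP_l=l(l+1)P_l$. The function $(1+\omega\mathcal L)F$ is bounded by $CQ$, and its support has length at most $3\omega$. Comparison with an integral gives
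\[
\sum_l\frac{2l+1}{[1+\omega l(l+1)]^2}\leq1+\frac{3}{2\omega}\leq\frac5{2\omega}.
\]
For $F_l=\int F P_l\,dz$, the Schwarz inequality and Parseval's identity now yield
\begin{equation}\label{key}
\sum_l(2l+1)|F_l|\leq\left(\frac5{2\omega}\right)^{1/2}
\left(2\int_{-1}^1|(1+\omega\mathcal L)F|^2dz\right)^{1/2}\leq CQ .
\end{equation}

By (A3), $\Imm f^I_l\leq\sqrt{3/2}$ above $\Lambda$. Eqs.~(\ref{pw}) and (\ref{key}) thus give $|\int_J\phi K^IA^I\,da|\leq CQ$. We may exchange the integrals over $a$ and $\sigma$ by Section 4.1. Using $x_{a_-}(\sigma)\geq(\sigma/\lambda)^2x_{a_-}(\lambda)$ and $i+2m\geq2$, we find
\begin{equation}\label{smear}
\left|\int_J\phi\,B^>_{i,m}\,da\right|\leq C(m+1)^2\|\phi\|\,\lambda^{1-i}\,x_{a_-}(\lambda)^{-m}.
\end{equation}

Let $\xi\in[-1,1]$ be the affine coordinate on $J$, and let $p_k(\xi)$ be the orthonormal Jacobi polynomials for the weight $(1-\xi^2)^2$. The projection onto polynomials of degree at most $m$ is
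\begin{equation}\label{Pi}
(\Pi_mB)(\xi)=\sum_{k=0}^mp_k(\xi)\int_{-1}^1d\xi'\,(1-\xi'^2)^2\,p_k(\xi')\,B(\xi').
\end{equation}
On $[-1,1]$ one has $|p_k|\leq C(k+1)^{5/2}$ \cite{szego}. By Markov's inequality each derivative costs at most a factor $k^2$. The weight in the $k$-th term of (\ref{Pi}), written as a function $\phi(a)$, therefore has $\|\phi\|\leq C\lambda^{-1}(k+1)^{13/2}$. Applying (\ref{smear}) and summing over $k$ gives
\begin{equation}\label{sup}
\sup_J|\Pi_mB^>_{i,m}|\leq C(m+1)^{12}\,\lambda^{-i}\,x_{a_-}(\lambda)^{-m}.
\end{equation}

\subsection{The low energy polynomial}

We now choose $J=[-\lambda/4,-\lambda/8]$. This is allowed for $\Lambda^2\geq12$, with $\epsilon=\frac14$ and $\eta=\frac18$. We define the coefficients $\widehat W$ by
\begin{equation}\label{What}
\sum_{q=0}^m\widehat W_{i,m,q}\,a^q=\Pi_mB^<_{i,m}(a).
\end{equation}
Inserted in (\ref{exp}) and (\ref{AG}), they give a manifestly crossing symmetric polynomial at every order.

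Since $\Pi_mB_{i,m}=B_{i,m}$, the difference $W_{i,m,q}-\widehat W_{i,m,q}$ is the coefficient of $a^q$ in $\Pi_mB^>_{i,m}$. By Bernstein's inequality, a polynomial of degree $m$ bounded by one on $[-1,1]$ is bounded at complex $\xi$ by $|\xi+\sqrt{\xi^2-1}|^m$, where the larger modulus is meant. Here $\xi=3+16a/\lambda$, so this factor is at most $39^m$ on $|a|=\lambda$. Also $x_{a_-}(\lambda)=4\lambda^2/5$. Cauchy's estimate and (\ref{sup}) give
\[
|W_{i,m,q}-\widehat W_{i,m,q}|\leq C(m+1)^{12}\left(\tfrac{195}{4}\right)^m\lambda^{-n}.
\]
As $195/4<49$ and $2m\leq n$, we arrive at our central result.

\medskip\noindent{\bf Result 3.} {\it There is an absolute constant $C$ such that, for every $\Lambda^2\geq12$, every admissible amplitude and every coefficient with $n\geq2$,}
\begin{equation}\label{main}
|W_{i,m,q}-\widehat W_{i,m,q}|\leq C\,(7/\lambda)^n .
\end{equation}

By Result 1 the power of $\lambda$ is optimal for each coefficient. At $O(p^4)$ and $O(p^6)$ the errors are $O(\Lambda^{-4})$ and $O(\Lambda^{-6})$, to be compared with $1/(\Lambda^2\ln\Lambda)$ in Result 2.

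The continuation in (\ref{What}) can be made explicit. Mittag-Leffler summation of a Taylor series converges uniformly on any closed segment from the origin along which the function is analytic \cite{hardy}. Define pure numbers $\gamma_{m,q,j}$ by $\Pi_ma^j=\sum_q\gamma_{m,q,j}\lambda^{j-q}a^q$. Then
\begin{equation}\label{ML}
\widehat W_{i,m,q}=b^<_{i,m,q}+\lim_{\theta\to0^+}\sum_{j>m}
\frac{\gamma_{m,q,j}\,\lambda^{j-q}}{\Gamma(1+\theta j)}\;b^<_{i,m,j}.
\end{equation}
The first term is the usual truncated sum rule. The second consists entirely of violations of crossing constraints by the truncated absorptive parts. It reproduces the omitted tail to the accuracy (\ref{main}).

\subsection{The physical region}

Here we use one more axiomatic property: at fixed physical energy the amplitude is analytic in $z$ on $[-1,1]$ \cite{lehmann}. Let $\Delta$ denote the difference between two admissible amplitudes with the same absorptive parts below $\Lambda$. On the segment (\ref{seg}) the polynomial $\Delta B_{i,m}$ equals $\Delta B^>_{i,m}$. It is unchanged by $\Pi_m$, so it obeys (\ref{sup}) on every allowed interval $J$.

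Consider the real triangle
\[
S=\{s_1\leq(1-\epsilon)\lambda,\ s_2\leq0,\ s_3\leq0\}.
\]
It has a vertex at the symmetric point and contains all physical points with $s\leq(1-\epsilon)\Lambda^2$. At any point of $S$ other than this vertex,
\[
a=y/x\in[-s_1/3,0],\qquad x=x_a(s_1)\leq(s_1/\lambda)^2x_a(\lambda).
\]
For $\lambda\geq32$ we can choose an allowed $J$ of length $\epsilon\lambda/4$ within a distance $\frac43$ of $a$. Then
\[
\frac{x_a(\lambda)}{x_{a_-}(\lambda)}\leq1+\frac\epsilon4+\frac4{3\lambda}.
\]
By Bernstein's inequality, extrapolation from $J$ to $a$ costs a factor $[1+O((\epsilon\lambda)^{-1/2})]^m$. For $\lambda$ larger than a number depending only on $\epsilon$, we obtain
\begin{equation}\label{terms}
|\Delta B_{i,m}(a)\,x^m|\leq C_\epsilon(m+1)^{12}\lambda^{-i}
\left[(1+\epsilon)\,s_1^2/\lambda^2\right]^m .
\end{equation}

The bracket is at most $(1+\epsilon)(1-\epsilon)^2<1$. Since Bernstein's inequality also applies to complex $a$, the series (\ref{exp}) for $\Delta G_i$ converges uniformly in a complex neighbourhood of each such point. Near the symmetric point it is the Taylor series. Its sum is therefore analytic near all of $S$.

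By (A2), the true difference is analytic on the convex set $S\cap\{t>-4\}$, because its cut begins at $\Lambda^2$. The two functions agree on this set. Analyticity in $z$ then extends the equality to all physical angles.

On $S$ we have $|s_j|\leq s_1$ and $x\leq s_1^2$. Summing (\ref{terms}) over $m$ and using (\ref{AG}) gives
\[
\Delta A(s,t,u)=c_0+c_1s_1+O(s_1^2/\lambda^2),
\]
where $c_0$ and $c_1$ come from the subtraction constants. The same holds for the permuted amplitudes, with $s_2$ or $s_3$ in the linear term. If the scattering lengths $a^0_0$ and $a^2_0$ agree, then $5c_0+\frac{16}3c_1$ and $2c_0-\frac83c_1$ are $O(\lambda^{-2})$. Hence so are $c_0$ and $c_1$. We have proved:

\medskip\noindent{\bf Result 4.} {\it Let two admissible amplitudes, analytic in $z$ as above, have the same S-wave scattering lengths and the same absorptive parts below $\Lambda$. For $\Lambda\geq\Lambda_0(\epsilon)$, at all physical angles,
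\begin{equation}
|\Delta T^I(s,t)|\leq C_\epsilon\,\frac{s^2}{\Lambda^4},\qquad 4\leq s\leq(1-\epsilon)\Lambda^2,
\end{equation}
where $C_\epsilon$ and $\Lambda_0(\epsilon)$ depend only on $\epsilon$.}

\section{Results for Resonances}

The rule (\ref{What}) is linear, so each resonance has its own contribution, whatever else lies below $\Lambda$. For finitely many partial waves in a fixed compact energy range above threshold, no summation method is needed.

On the cut, $\delta^2=4x-3\sigma^2$ and $D=3\sigma^2-x$. Let $\bar A^0$, $\bar A^1$ and $\bar A^2$ be the polynomials in $x$ obtained from $A^0$, $A^1/\delta$ and $A^2$ by this substitution. Then $N_i=D\,\Disc G_i=\sum_kN_{i,k}(\sigma)x^k$ is a polynomial too:
\begin{equation}\label{N}
\begin{split}
N_0&=\tfrac13(3\sigma^2-x)(\bar A^0+2\bar A^2),\\
N_1&=\tfrac12\sigma(2\bar A^0-5\bar A^2)+(\tfrac92\sigma^2-3x)\bar A^1,\\
N_2&=-\tfrac12(2\bar A^0-5\bar A^2)+\tfrac92\sigma\bar A^1 .
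\end{split}
\end{equation}
These waves contribute to $B^<_{i,m}(a)$ the term
\begin{equation}\label{rat}
\frac1\pi\int d\sigma\sum_kN_{i,k}(\sigma)\,\sigma^{3(k-m-1)}(\sigma-a)^{m-k},
\end{equation}
which can be inserted directly in (\ref{Pi}).

The terms with $k\leq m$ are unchanged by $\Pi_m$. Their sum is the coefficient of $x^m$, on the line $y=ax$, of
\begin{equation}\label{GE}
\frac1\pi\int d\sigma\,\frac{N_i(\sigma,x)}{\sigma^3-\sigma x+y}.
\end{equation}
The terms with $k>m$ are $O(1/\lambda)$ on $J$, and so contribute $O(\lambda^{-q-1})$ to $\widehat W_{i,m,q}$. We insert (\ref{N}) and (\ref{GE}) in (\ref{AG}) and use $\sigma^3-\sigma x+y=\prod_j(\sigma-s_j)$. {\it As $\Lambda\to\infty$, the contribution of these waves tends, at every order $n\geq2$, to the expansion of}
\begin{equation}\label{E}
E=\frac1\pi\int d\sigma\left[\frac{\bar A^0-\bar A^2}{3(\sigma-s_1)}
+\frac{\bar A^2+(s-u)\bar A^1}{2(\sigma-s_2)}
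+\frac{\bar A^2+(s-t)\bar A^1}{2(\sigma-s_3)}\right].
\end{equation}
For S- and P-waves this is the standard form \cite{ssf}. For $G_0$, (\ref{GE}) is the formal limit of the kernel of Ref.~\cite{bss} when its parameter tends to infinity.

For a narrow resonance of mass $M$ and $\pi\pi$ width $\Gamma$ we take
\[
\Imm f^I_l=\frac{\pi M\Gamma}{v}\,\delta(s-M^2),\qquad v=\sqrt{1-4/M^2}.
\]
Up to linear polynomials, (\ref{E}) becomes
\begin{align}
E_f&=\frac{\kappa_f}{2(M_f^2-s)}\left[\frac{3(t-u)^2}{(M_f^2-4)^2}-1\right],\label{Ef}\\
E_g&=\frac{\kappa_g\,(5Z-3)}{2(M_g^2-4)}\left[\frac{s-u}{M_g^2-t}+\frac{s-t}{M_g^2-u}\right],
\end{align}
where
\[
\kappa_f=\frac{160\pi M_f\Gamma_f}{3v_f},\qquad
\kappa_g=\frac{112\pi M_g\Gamma_g}{v_g},\qquad
Z=\frac{4x-3(M_g^2-\frac43)^2}{(M_g^2-4)^2}.
\]
Table 1 compares the resulting coefficients (\ref{beta}) with the crossing symmetric ones of Ref.~\cite{anant}.

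\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|c|c|}\hline
 & & $\beta_3$ & $\beta_4$ & $\beta_5$ & $\beta_6$\\ \hline
$f$ & Ref.~\cite{anant} & $1$ & $0$ & $0$ & $1$\\
 & Eq.~(\ref{E}) & $-1/2$ & $3/2$ & $-1/2$ & $3/2$\\ \hline
$g$ & Ref.~\cite{anant} & $-3/2$ & $1/2$ & $3/4$ & $1/4$\\
 & Eq.~(\ref{E}) & $27/2$ & $-9/2$ & $63/4$ & $21/4$\\ \hline
\end{tabular}
\caption{Resonance contributions for $m_\pi\ll M\ll\Lambda$. The unit is $\kappa/M^6$ for $\beta_{3,4}$ and $\kappa/M^8$ for $\beta_{5,6}$.}
\end{table}

As a check on normalizations, for $m_\pi\ll M$ Eq.~(\ref{rat}) gives
\[
b^<_{2,0,1}=-18\kappa_f/M_f^8+90\kappa_g/M_g^8 .
\]
This vanishes when $\Gamma_g=\frac2{21}(M_g/M_f)^7\,\Gamma_f$, which is the condition found in Ref.~\cite{anant} in the same limit.

The origin of the differences in Table 1 is visible in the contribution of the $f$ to $B^<_{0,1}$. For $m_\pi\ll M_f$ it is
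\[
\kappa_f\left[\frac8{M_f^6}+\frac{15a}{M_f^8}-\frac{6}{M_f^4(M_f^2-a)}\right].
\]
Expansion at $a=0$ gives $\kappa_f(2/M_f^6+9a/M_f^8)$, the value of Ref.~\cite{anant}. The rule (\ref{What}) instead discards the pole term as $\Lambda\to\infty$.

At $O(p^4)$, $\beta_3$ and $\beta_4$ are proportional to $2\bar l_1+\bar l_2$ and $\bar l_2$, with a common factor. The values $\bar l_1=0.277$ and $\bar l_2=0$ for the $f$ in Ref.~\cite{anant} are thus replaced by
\[
\bar l_1\simeq-0.55,\qquad \bar l_2\simeq0.83,
\]
up to relative corrections of order $m_\pi^2/M_f^2$. This is the tensor exchange result of Ref.~\cite{drv}, which Ref.~\cite{ez} calls the bare value and corrects by means of forward dispersion relations. The corrected values are legitimate terms of an exact sum rule, but that sum rule can have a tail of the same order however large $\Lambda$ is.

An example shows this directly. In (\ref{hH}), let $\mu\geq0$ be any bounded line shape in a fixed compact interval above threshold, and take
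\[
A=h(s_1)\bigl[H(s_2)+H(s_3)\bigr]-\int\frac{\mu(\sigma)\bar H(\sigma)\,d\sigma}{\sigma-s_1}.
\]
Above $\Lambda$ the absorptive parts are $\pi\nu(\sigma/\lambda)[h(s_2)+(-1)^Ih(s_3)]$, and the amplitude is admissible for large $\lambda$ as in Section 3.2. Below $\Lambda$ there is an $I=0$ D-wave of order $\lambda^{-2}$. The only other absorptive parts there are higher $I=0$ waves of order $\lambda^{-4}$.

Write $H(\zeta)=\sum_jH_j(\zeta/\lambda)^j$ and $s'=\sigma+\frac43$. Up to a linear polynomial,
\[
A=\frac{H_2}{6\lambda^2}\int d\sigma\,\mu(\sigma)\,\frac{3(t-u)^2-(s'-4)^2}{s'-s}+O(\lambda^{-3}).
\]
This is (\ref{Ef}) integrated over the line shape. For these amplitudes, (\ref{E}) gives the true polynomial with a relative error $O(\Lambda^{-2})$. Saturation of the forward sum rule gives $\beta_4=0$, and so misses the whole of the true $\beta_4$.

\section{Conclusions}

The absorptive parts below $\Lambda$ fix the crossing symmetric polynomial at $O(p^{2n})$ up to $O(\Lambda^{-2n})$, uniformly in the pion mass. Together with the two scattering lengths, they fix the physical amplitude up to $O(s^2/\Lambda^4)$ at all angles. The gain over the usual truncation comes from the violated crossing constraints, and no fixed finite number of them suffices in a rule of the form (\ref{finite}).

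These results have limits. The lower bounds refer to the class (A1)--(A3), and our examples are not required to satisfy the nonlinear unitarity relation. We have not optimized the constants, and we do not claim that (\ref{main}) is numerically smaller than a Regge estimate near 2 GeV. When infinitely many waves are present, (\ref{What}) involves an analytic continuation, and the bound assumes exact input. Finally, Table 1 lists limits of individual terms. For $\Lambda$ close to a resonance mass one should use (\ref{Pi}) and (\ref{rat}) at finite $\Lambda$, with all the absorptive parts below $\Lambda$ included.

\end{document}
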